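\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Correlation Clustering in Constant Rounds: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation clustering asks for a partition of a signed graph that contradicts as few signs as possible. Cohen-Addad, Lattanzi, Mitrovi\'c, Norouzi-Fard, Parotsidis and Tarnawski proved that it can be approximated within a constant factor in a constant number of massively parallel computation (MPC) rounds, with sublinear memory per machine. We give a short proof of their theorem, with the same success probability and memory bounds. We use an algorithm of Behnezhad, Charikar, Ma and Tan in which every vertex looks only at its first neighbor in a random order. We show directly that its expected cost is at most twice the sum, over the positive edges, of the Jaccard distance between the neighborhoods of the endpoints. A few lines of counting bound this sum by three times the optimum.
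\end{abstract}

\section{Introduction}

Clustering groups objects according to their similarity. In \emph{correlation clustering}, introduced by Bansal, Blum and Chawla~\cite{BBC}, each pair of objects is marked ``$+$'' or ``$-$'', and a partition pays one unit for each ``$+$'' pair it separates and each ``$-$'' pair it keeps together. The Pivot algorithm of Ailon, Charikar and Newman~\cite{ACN} is a $3$-approximation in expectation. It forms its clusters one after another, however, and its early parallel versions need a number of rounds that grows with the input~\cite{CDK,ACGMW}.

Cohen-Addad et al.~\cite{CLMNPT} gave the first constant-round algorithm, with ratio about $701$. They sparsify the graph by comparing neighborhoods, prove that the resulting components are dense and have small diameter, and charge the deleted edges to the optimum. Behnezhad, Charikar, Ma and Tan~\cite{BCMT22} then showed that $r$ parallel rounds of Pivot give ratio $3+8/(2r-1)$, using a query process from sublinear-time algorithms. Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM} reach $3+\varepsilon$ in $O(\log(1/\varepsilon))$ rounds by counting paths in the recursion trees of Pivot.

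Two streaming papers are closest to this one. Behnezhad, Charikar, Ma and Tan~\cite{BCMT23} introduced the algorithm that we use, which stores one neighbor per vertex. They proved a tight ratio of $5$ by an analysis that they describe as delicate.\footnote{The full text of~\cite{BCMT23} was not available to us. Our account follows its abstract and the description in~\cite{CM}, and individual steps below may have counterparts there.} Chakrabarty and Makarychev~\cite{CM} store $k$ neighbors per vertex and obtain $3+6/(k-1)$ by combining the guarantee for Pivot with a submartingale argument. Their bound needs $k\ge2$, and their clustering phase is sequential. Our case is $k=1$.

\medskip\noindent\textbf{The MPC model.}
The input is spread arbitrarily over machines that each store $S$ words of $O(\log n)$ bits, where $n$ is the number of vertices~\cite{KSV,GSZ}. In one round, every machine computes on its own data and then sends and receives at most $S$ words. The \emph{sublinear} regime is $S=O(n^\delta)$ for a constant $\delta\in(0,1)$.

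\medskip\noindent\textbf{Our contribution.}
We give a short proof of the main theorem of~\cite{CLMNPT}, with an explicit constant.

\begin{theorem}\label{thm:mpc}
Fix $\delta>0$. Given the set $E^+$ of positive edges of a complete signed graph on $n$ vertices, an MPC algorithm finds a $7$-approximate correlation clustering with probability at least $1-1/n$. It takes $O(1)$ rounds and uses $O(n^\delta)$ memory per machine and $O(|E^+|\log n)$ memory in total.
\end{theorem}

Their semi-streaming theorem follows from the same argument.

\begin{theorem}\label{thm:stream}
With two passes over $E^+$ and $O(n\log n)$ words of memory, one can find a $7$-approximate correlation clustering with probability at least $1-1/n$.
\end{theorem}

The contribution is the proof, since neither the algorithm nor these guarantees are new. The analysis needs no structure theory of near-cliques, no guarantee for Pivot, no recursion trees or martingales, and no packing of bad triangles. The only results we use without proof are standard MPC routines for sorting and prefix computation.

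\medskip\noindent\textbf{Techniques and Roadmap.}
Let $J(G)$ be the sum, over positive edges, of the Jaccard distance between the neighborhoods of the two endpoints. The analysis is the chain
\[
\E[\text{cost}]\;\le\;2J(G)\;\le\;6\,\OPT .
\]
The first inequality is our main observation. By Broder's min-hash identity~\cite{Broder}, $J(G)$ is the expected number of edges whose endpoints have different first neighbors. We show that the \emph{same sum} pays for all other mistakes, including those on negative pairs. The second inequality is due to Davies, Moseley and Newman~\cite{DMN23,DMN24}, who call this distance the correlation metric and bound its cost on positive edges. Similar counting appears in~\cite{CLMNPT}. We include its proof.

Section~\ref{sec:alg} states the algorithm and Section~\ref{sec:analysis} proves the two inequalities. Sections~\ref{sec:mpc} and~\ref{sec:stream} give the implementations, which use the standard device of keeping the best of $O(\log n)$ runs.

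\section{Preliminaries}

We represent an instance by the graph $G=(V,E)$ of its positive edges, so that $E=E^+$ and the negative pairs are the non-edges. A \emph{disagreement} of a partition of $V$ is an edge between two clusters or a non-edge inside one. The \emph{cost} of the partition is its number of disagreements, and $\OPT$ is the minimum cost.

\paragraph{Notation.}
Let $n=|V|\ge2$ and $m=|E|$. The set $N(v)$ consists of $v$ \emph{itself} and the vertices adjacent to it, and $d(v)=|N(v)|$. The symbol $\triangle$ denotes symmetric difference. If $C(u)$ is the cluster of $u$ in a partition, then $u$ lies in exactly $|N(u)\triangle C(u)|$ disagreements. Hence
\begin{equation}\label{eq:cost}
\text{cost}=\frac12\sum_{u\in V}|N(u)\triangle C(u)| .
\end{equation}

\begin{remark}
An isolated vertex is always a singleton in our algorithm and contributes nothing to the cost. We leave such vertices implicit, so that only $O(m)$ vertices are stored. If $E^+$ contains a loop at every vertex, as in~\cite{CLMNPT}, they can be listed within the same memory bound.
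\end{remark}

\section{Algorithm}\label{sec:alg}

The following quantity is used only in the analysis and is never computed.

\begin{definition}[Jaccard distance]
For $u,v\in V$ let
\[
J(u,v)=\frac{|N(u)\triangle N(v)|}{|N(u)\cup N(v)|},
\qquad\text{and let}\qquad
J(G)=\sum_{\{u,v\}\in E}J(u,v).
\]
\end{definition}

Splitting each symmetric difference into its two parts gives
\begin{equation}\label{eq:split}
J(G)=\sum_{u\in V}\ \sum_{w\in N(u)}\frac{|N(w)\setminus N(u)|}{|N(u)\cup N(w)|}.
\end{equation}

\begin{algorithm}[h]
\caption{First-Neighbor-Clustering$(G)$, from~\cite{BCMT23}}\label{alg:main}
\begin{algorithmic}[1]
\STATE Order $V$ uniformly at random. For each $u$, let $p(u)$ be the first vertex of $N(u)$.
\STATE Call $w$ a \emph{pivot} if $p(w)=w$. For each pivot $w$, form the cluster $\{u: p(u)=w\}$.
\STATE Make every remaining vertex a singleton.
\end{algorithmic}
\end{algorithm}

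\subsection{Analysis}\label{sec:analysis}

We first compare the algorithm with $J(G)$, and then $J(G)$ with the optimum. The only property of the random order that we need is that each element of a set $A$ comes first in $A$ with probability $1/|A|$.

\subsubsection{Properties of the Random Clustering}

\begin{lemma}\label{lem:alg}
The expected cost of Algorithm~\ref{alg:main} is at most $2J(G)$.
\end{lemma}

\begin{proof}
Call a disagreement $\{u,v\}$ \emph{split} if $p(u)\ne p(v)$, and \emph{tied} otherwise.

A split disagreement has its endpoints in different clusters, so it is an edge. We have $p(u)\ne p(v)$ exactly when the first vertex of $N(u)\cup N(v)$ lies in $N(u)\triangle N(v)$, which has probability $J(u,v)$. So the expected number of split disagreements is $J(G)$.

Let $t(u)$ be the number of tied disagreements containing $u$. Fix $w\in N(u)$, and write $d=d(u)$ and $k=|N(w)\setminus N(u)|$. The event $p(u)=w$ has probability $1/d$, and it occurs in one of two ways.
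\begin{itemize}
\item \emph{$w$ is a pivot.} This says that $w$ is first in $N(u)\cup N(w)$, which has probability $\frac1{d+k}$. Every $v$ with $p(v)=w$ then lies in $N(w)$ and in the cluster of $u$, so it disagrees with $u$ only if $v\notin N(u)$. Thus $t(u)\le k$.
\item \emph{$w$ is not a pivot.} This has the remaining probability $\frac1d-\frac1{d+k}$. Then $u$ is a singleton, so $t(u)\le d$.
\end{itemize}
The event $p(u)=w$ therefore contributes to $\E[t(u)]$ at most
\[
k\cdot\frac1{d+k}+d\cdot\Bigl(\frac1d-\frac1{d+k}\Bigr)
=\frac{2k}{d+k}
=2\,\frac{|N(w)\setminus N(u)|}{|N(u)\cup N(w)|}.
\]
Summing over $u$ and $w$ and using~\eqref{eq:split} gives $\sum_u\E[t(u)]\le 2J(G)$. This sum counts each tied disagreement twice, so their expected number is at most $J(G)$.
\end{proof}

\subsubsection{Approximation Guarantee}

\begin{lemma}[cf.~\cite{DMN23,DMN24}]\label{lem:opt}
$J(G)\le3\,\OPT$.
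\end{lemma}

\begin{proof}
Let $C(u)$ be the cluster of $u$ in an optimal partition, and let $e(u)=|N(u)\triangle C(u)|$. At most $\OPT$ edges join different clusters, and each adds at most $1$ to $J(G)$. Every other edge $\{u,v\}$ has $C(u)=C(v)$, so $|N(u)\triangle N(v)|\le e(u)+e(v)$ and
\[
J(u,v)\le\frac{e(u)}{d(u)}+\frac{e(v)}{d(v)}.
\]
A vertex $u$ lies on at most $d(u)$ edges. These edges therefore add at most $\sum_u e(u)$, which equals $2\,\OPT$ by~\eqref{eq:cost}.
\end{proof}

Together, Lemmas~\ref{lem:alg} and~\ref{lem:opt} give the guarantee we need.

\begin{theorem}\label{thm:apx}
The expected cost of Algorithm~\ref{alg:main} is at most $6\,\OPT$.
\end{theorem}

The next remark is not used elsewhere. It shows that a little more counting recovers the tight constant of~\cite{BCMT23}.

\begin{remark}
The expected cost is at most $5\,\OPT$.
\end{remark}

\begin{proof}
Split disagreements cost at most $3\,\OPT$ in expectation. We bound the tied non-edges and the tied edges by $\OPT$ each, using the triangle packing of~\cite{ACN}. A \emph{bad triangle} is a set of three vertices spanning exactly two edges. Each contains a disagreement of the optimum. So if bad triangles are given nonnegative weights, and those containing any one pair weigh at most $c$ together, then the total weight is at most $c\cdot\OPT$.

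A non-edge $\{u,x\}$ lies in the cluster of a pivot $w$ only if $\{u,w,x\}$ is a bad triangle and $w$ is first in $N(u)\cup N(w)\cup N(x)$. Give the triangle the probability of this event as its weight. A pair $\{a,b\}$ lies in at most $|N(a)\cup N(b)|$ bad triangles, each of weight at most $1/|N(a)\cup N(b)|$. So $c=1$.

Tied edges at $u$ arise only in the second case of Lemma~\ref{lem:alg}, which has probability $k/(d(d+k))$, and then there are at most $|N(u)\cap N(w)|$ of them. Twice their expected total number is thus at most the total weight of the ordered bad triangles $(u,w,x)$ with $w\in N(u)$ and $x\in N(w)\setminus N(u)$, under the weights
\[
\frac{|N(u)\cap N(w)|}{d(u)\,|N(u)\cup N(w)|}\le\frac1{|N(u)\cup N(w)|}.
\]
For an edge $\{a,b\}$, the triples $(a,b,\cdot)$ weigh at most $|N(a)\cap N(b)|/d(a)$ and the triples $(\cdot,a,b)$ at most $|N(a)\setminus N(b)|/d(a)$, for a total of at most $1$. For a non-edge, the triples $(a,\cdot,b)$ weigh at most $1$. Counting both orders of $a$ and $b$ gives $c=2$.
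\end{proof}

\subsection{MPC Implementation of Algorithm~\ref{alg:main}}\label{sec:mpc}

We implement one run together with the computation of its cost, and then take the best of several runs. We use the following standard primitives.

\begin{fact}[\cite{Goodrich,GSZ}]\label{fact:mpc}
Fix $\gamma>0$, and consider $M\le n^{O(1)}$ key--value records of $O(1)$ words each. In $O(1)$ rounds, with $O(n^\gamma)$ memory per machine and $O(M)$ in total, one can deterministically sort the records and tell each of them the minimum, or the sum, of the values that share its key.
\end{fact}

The second operation is a sort followed by a segmented prefix computation in each direction. It also provides table lookup: give the entry for $v$ and all requests for it the key $v$, give the requests the value $\infty$, and take minima.

\subsubsection{Computing a Clustering and Its Cost}\label{sec:run}

Create one record $(u,v)$ for each $v\in N(u)$, removing duplicates by sorting. There are $O(m)$ records, and $(u,u)$ stores the data of vertex $u$. One \emph{run} consists of three steps.
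\begin{enumerate}
\item Each vertex $v$ draws an independent rank $r(v)$ of $\lceil2\log_2n\rceil$ random bits. Each record $(u,v)$ looks up $r(v)$, and the minimum of $(r(v),v)$ over the records with first entry $u$ gives $p(u)$.
\item Each vertex $u$ looks up $p(p(u))$. It takes the label $p(u)$ if $p(p(u))=p(u)$, and the label $u$ otherwise. The clusters $C(u)$ are the classes of equal labels.
\item Each record $(u,v)$ looks up the labels of $u$ and $v$. Sums keyed by vertex give $d(u)$ and $|N(u)\cap C(u)|$, and a sum keyed by label gives $|C(u)|$. Since $|N(u)\triangle C(u)|=d(u)+|C(u)|-2|N(u)\cap C(u)|$, one more sum gives the cost~\eqref{eq:cost}.
\end{enumerate}
A run thus applies Fact~\ref{fact:mpc} a constant number of times to $O(m)$ records.

\subsubsection{Approximation Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
Perform $L=\lceil14\ln n\rceil$ independent runs in parallel and output the cheapest clustering.

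In one run, the ranks are distinct with probability at least $1-\binom n2/n^2\ge1/2$. Conditioned on this, they define a uniformly random order. By Theorem~\ref{thm:apx} and Markov's inequality, the cost is then at most $7\,\OPT$ with probability at least $1/7$. (If $\OPT=0$, the cost is $0$.) So the probability that all runs cost more than $7\,\OPT$ is at most $(1-1/14)^L\le1/n$.

For the resources, take $\gamma=\delta/2$ in Fact~\ref{fact:mpc}. First spread the input so that each machine holds $O(n^{\gamma})$ words, and then let each machine play its part in all $L$ runs at once. This takes $O(1)$ rounds, $O(Ln^{\delta/2})=O(n^\delta)$ memory per machine, and $O(Lm)=O(|E^+|\log n)$ memory in total. One last minimum tells every vertex which run is cheapest.
\end{proof}

\subsection{Semi-streaming Implementation}\label{sec:stream}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Perform the same $L$ runs, drawing all ranks in advance. In the first pass, maintain $p(u)$ for each vertex and run as a running minimum, starting from $p(u)=u$. This determines all labels and cluster sizes. In the second pass, count $d(u)$ and $|N(u)\cap C(u)|$, which gives the cost of each run as in Section~\ref{sec:run}. Output the cheapest clustering. We store $O(1)$ words per vertex and run, and the success probability is as above.
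\end{proof}

\section{Conclusions and Future Work}

Constant-round correlation clustering follows from two elementary inequalities about the Jaccard distances of the positive edges. It would be interesting to find an equally direct calculation for the variants of Pivot that reach ratio $3+\varepsilon$, in which a vertex may look beyond its first neighbor.

\end{document}
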